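\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand\Tr{{\rm Tr}}
\newcommand\Hh{{\cal H}}
\newcommand\Nn{{\cal N}}
\newcommand\Rr{{\cal R}}
\newcommand\id{{\mathbb I}}
\newcommand\Ing{{\rm Ing}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Beyond Strong Subadditivity for Four Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For three quantum systems, every linear inequality for the von Neumann
entropy follows from strong subadditivity and weak monotonicity. Whether
this is true for four systems is an open problem. We show that it is false
for states whose marginals have flat spectra, a class whose classical
counterpart generates all classical entropy vectors. These states obey the
Zhang--Yeung inequality up to a logarithmic factor, and a second
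inequality that is elementary in the classical case but not in the quantum
case. The second inequality extends to all states, with constants
independent of the dimension, if R\'enyi entropies of fixed orders
$\alpha<1<\beta$ are used. As an application we prove a linear
Zhang--Yeung inequality for all states with commuting marginals. The case
$\alpha=\beta=1$ for arbitrary states remains open.
\end{abstract}

\section{Introduction}

Two inequalities govern the entropies $S(X)=-\Tr\,\rho_X\ln\rho_X$ of the
marginals of a density matrix $\rho$. They are strong subadditivity (SSA)
and its equivalent form, weak monotonicity \cite{LR}:
\begin{equation}\label{ssa}
I(A:B|C)\geq 0\ ,\qquad S(C|A)+S(C|B)\geq 0\ .
\end{equation}
Here $S(C|A)=S(AC)-S(A)$, $I(A:B|C)=S(A|C)-S(A|BC)$, and $I(A:B)$ is the
same expression with $C$ trivial. All Hilbert spaces in this paper are
finite dimensional.

Lieb and Seiringer \cite{LS} asked whether SSA can be improved, and found
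a quantity that fits between its two sides. As they point out, their
inequality can itself be derived from SSA. One would like to know whether
the entropy obeys a linear inequality that cannot be so derived. Pippenger
\cite{Pip} showed that there is none for three systems, and raised the
question for four or more.

In the classical case the answer is known. It involves Ingleton's
expression
\begin{align}\nonumber
\Ing&=I(A:B|C)+I(A:B|D)+I(C:D)-I(A:B)\\ \nonumber
&=S(AB)+S(AC)+S(AD)+S(BC)+S(BD)\\
&\qquad -S(A)-S(B)-S(CD)-S(ABC)-S(ABD)\ ,\label{ing}
\end{align}
which can be negative. Zhang and Yeung \cite{ZY} proved that
$\Ing+\Theta\geq0$, where
\begin{equation}
\Theta=I(A:B|C)+I(A:C|B)+I(B:C|A)\ ,
\end{equation}
and that this does not follow from Shannon's inequalities. Their proof
copies a random variable, a step that is not available in quantum
mechanics.

For quantum states, Linden and Winter \cite{LW} found an inequality that
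holds when certain instances of SSA are exact equalities, and more were
found in \cite{CLW}. Such constrained inequalities say nothing about
approximate equality, and hence do not restrict the closed cone of entropy
vectors. Unconstrained inequalities are known for stabilizer states
\cite{LMRW,GW} and Gaussian states \cite{Rev,Fan}, where the entropies can
be computed from a classical model. No such model exists in general:
Fanizza \cite{Fan} and Sun \cite{Sun} recently showed that the
Zhang--Yeung inequality fails when it is conditioned on a fifth quantum
system. Both papers record the case of four systems as open.

We prove inequalities for four systems that need neither exact constraints
nor a classical model. Let
$S_\alpha(X)=(1-\alpha)^{-1}\ln\Tr\,\rho_X^\alpha$ be the R\'enyi entropy.
It decreases in $\alpha$, with $S_0=\ln{\rm rank}\,\rho_X$, $S_1=S$ and
$S_\infty=-\ln\|\rho_X\|$. Let
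\begin{equation}
\Delta=3\,I(A:B|C)+2\big(S(C|A)+S(C|B)\big)\ ,
\end{equation}
a positive combination of the two deficits in (\ref{ssa}). The following
is our main result for arbitrary states.

\begin{thm}[An inequality for four systems]\label{Tmain}
Let $\rho$ be a density matrix on
$\Hh_A\otimes\Hh_B\otimes\Hh_C\otimes\Hh_D$, and let
$0\leq\alpha<1<\beta\leq\infty$. Then
\begin{align}\nonumber
&S_\alpha(AB)+S(AC)+S_\alpha(AD)+S_\alpha(BC)+S_\alpha(BD)
+\Big(\frac4{1-\alpha}+\frac{4\beta}{\beta-1}\Big)\Delta\\
&\qquad\geq S(A)+S_\beta(B)+S_\beta(CD)+S_\beta(ABC)+S_\beta(ABD)\ .
\label{main}
\end{align}
\end{thm}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Inequality (\ref{main}) does not follow from SSA, weak monotonicity
and the monotonicity of $S_\alpha$ in $\alpha$; see Section~\ref{cone}.

\item For classical states it is elementary, because Shannon's
inequalities give $\Ing+S(C|B)\geq0$. That derivation uses positivity of
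the conditional entropy, which fails for quantum states.

\item The coefficient of $\Delta$ diverges as $\alpha$ or $\beta$ tends to
$1$. We have not proved $\Ing+K\Delta\geq0$, with a fixed $K$, for
arbitrary states, so Pippenger's question in its original form is not
settled here. We do obtain linear inequalities for the von Neumann entropy
alone when the marginals are flat (Theorem~\ref{Tflat}) or commute
(Corollary~\ref{Ccomm}). Corollary~\ref{Clarge} gives a nonlinear version
for all states.
\end{enumerate}

\subsection{The special case of flat spectra}

Call $\rho$ {\it flat} if each of its marginals is a multiple of a
projection. Then $S_\alpha(X)=S(X)$ for all $\alpha$. We treat this case
first, because the proof is more transparent and the result is stronger.
The extension to arbitrary spectra is in Appendix~\ref{genapp}.

\begin{thm}[Flat states]\label{Tflat}
Every flat state of four systems satisfies
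\begin{equation}\label{flat1}
\Ing+8\,\Delta\geq0
\end{equation}
and, for every integer $k\geq0$,
\begin{equation}\label{flat2}
\Ing+24\,(2k+1)\,\Theta+48\cdot2^{-k}\,S(C)\geq0\ .
\end{equation}
\end{thm}

Both inequalities come from Theorem~\ref{Tre} below. An operator $T$ on a
product of two Hilbert spaces can be written as
$T=\sum_it_i\,x_i\otimes y_i$, where $t_i\geq0$ and $\{x_i\}$, $\{y_i\}$
are orthonormal in the Hilbert--Schmidt sense. We put
$\tn{T}_p=(\sum_it_i^p)^{1/p}$. These are the Schatten norms of the
realigned matrix \cite{CW}.

\begin{thm}[Ingleton's expression and realignment]\label{Tre}
For any density matrix $\rho$ of four systems, let
\begin{equation}\label{kappa}
\kappa=\ln\frac{\|\rho_A\|^2\,\|\rho_C\|^2\,\|\rho_{AC}\|}
{\tn{\rho_{AC}}_6^6}\ .
\end{equation}
Then
\begin{align}\nonumber
&S_{1/2}(AB)+S_\infty(AC)+S_{1/2}(AD)+S_{1/2}(BC)+S_{1/2}(BD)+8\kappa\\
&\qquad\geq S_\infty(A)+S_\infty(B)+S_\infty(CD)+S_\infty(ABC)
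+S_\infty(ABD)\ .\label{re}
\end{align}
In particular, $\Ing+8\kappa\geq0$ for flat states.
\end{thm}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Optimizing over $k$ in (\ref{flat2}) gives
$-\Ing\leq48\,\Theta\,\big(3+\log_2^+(S(C)/\Theta)\big)$. This is the
Zhang--Yeung inequality up to a logarithm.

\item Classically, flatness is no restriction: by the theorem of Chan and
Yeung \cite{CY}, flat distributions generate the whole closed entropy
cone. In particular, flat states can have $\Ing<0$. The counterexamples
of \cite{Fan,Sun} can also be chosen flat, by purifying such
distributions. Thus Theorem~\ref{Tflat} is not a case of a general
transfer of classical inequalities.

\item The classical reduction to flat distributions conditions on
simultaneous typicality of all marginals. Its quantum analogue, proved for
commuting marginals in \cite{DF}, is false in general \cite{Col}. This is
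why we cannot pass from Theorem~\ref{Tflat} to arbitrary states.

\item For flat states, $\kappa/2$ is the third R\'enyi version of the
reflected entropy \cite{DuF} of $\rho_{AC}$, minus $I(A:C)$. It is thus a
R\'enyi form of the Markov gap \cite{HPS}. The underlying principle, that
$\Ing\geq0$ when a mutual information can be extracted as a new system, is
classical \cite{HRSV,MMRV}. Spectral conditions for this in the classical
case were studied by Matveev and Romashchenko \cite{MR}.
\end{enumerate}

\section{Proof of Theorems \ref{Tflat} and \ref{Tre}}

For a vector $\xi$ in a tensor product, not necessarily normalized, let
$\xi_X$ be the marginal of $|\xi\rangle\langle\xi|$ on $X$. Put
$\|\xi\|_{X,1}=\Tr\,\xi_X^{1/2}$ and
$\|\xi\|_{X,\infty}=\|\xi_X\|^{1/2}$. These are the trace norm and the
operator norm of $\xi$, viewed as a matrix between $X$ and its complement.
Since $S_\infty\leq S\leq S_{1/2}$, the entropies of $\xi/\|\xi\|$ satisfy
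\begin{equation}\label{sand}
-2\ln\frac{\|\xi\|_{X,\infty}}{\|\xi\|}\leq S(X)\leq
2\ln\frac{\|\xi\|_{X,1}}{\|\xi\|}\ .
\end{equation}
Throughout, $\psi\in\Hh_{ABCD}\otimes\Hh_E$ is a purification of $\rho$.

The first lemma takes the place of the classical copying step. It
constructs a map that turns $C$ into two systems $W$ and $W'$. The map
increases the entanglement between the side of $A$ and the side of $C$ by
only a controlled amount, whichever side $W$ is assigned to.

\begin{lem}[An approximate cloning map]\label{Lclone}
Let $\varphi\in\Hh_A\otimes\Hh_C\otimes\Hh_P$, and let $a,c,m>0$ satisfy
$\|\varphi_A\|\leq a$, $\|\varphi_C\|\leq c$, $\|\varphi_{AC}\|\leq m$.
There is a contraction $\Gamma$ from $\Hh_A\otimes\Hh_C$ to a space
$\Hh_{A'}\otimes\Hh_W\otimes\Hh_{W'}$ of dimension $(\dim\Hh_P)^5$ such
that
\begin{equation}\label{norm}
\|\Gamma\varphi\|^2=\frac{\tn{\varphi_{AC}}_6^6}{a^2c^2m}\ ,
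\end{equation}
and such that, for all systems $R,R'$ and all
$\xi\in\Hh_A\otimes\Hh_C\otimes\Hh_R\otimes\Hh_{R'}$,
\begin{align}
\|\Gamma\xi\|_{A'R,1}\,,\ \|\Gamma\xi\|_{A'WR,1}
&\leq(a/m)^{1/2}\,\|\xi\|_{AR,1}\ ,\label{up}\\
\|\Gamma\xi\|_{WR',\infty}\,,\ \|\Gamma\xi\|_{W'R',\infty}
&\leq(m/a)^{1/2}\,\|\xi\|_{CR',\infty}\ .\label{down}
\end{align}
\end{lem}

\begin{proof}
Fix orthonormal bases and identify vectors in $\Hh_A\otimes\Hh_C$ with
matrices $\Hh_C\to\Hh_A$. Write $\varphi=\sum_pM_p\otimes|p\rangle$. The
hypotheses say that
\begin{equation}\label{hyp}
\sum_pM_pM_p^*\leq a\ ,\qquad\sum_pM_p^*M_p\leq c\ ,\qquad
\sum_p|\Tr\,M_p^*Y|^2\leq m\|Y\|_2^2
\end{equation}
for all $Y$. By duality, the last of these is equivalent to
$\|\sum_py_pM_p\|_2^2\leq m\sum_p|y_p|^2$.

For $w=(p,q)$ let $K_w=(ac)^{-1/2}M_p^*M_q$, an operator on $\Hh_C$. Then
\begin{equation}\label{kraus}
\sum_wK_w^*K_w\leq\id\ ,\qquad\sum_wK_wK_w^*\leq\id\ ,\qquad
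\Big\|\sum_wy_wK_w\Big\|_2^2\leq\frac ma\sum_w|y_w|^2\ .
\end{equation}
The first two bounds are immediate from (\ref{hyp}). For the third, put
$Y_p=\sum_qy_{pq}M_q$ and note that
$\|\sum_pM_p^*Y_p\|_2^2\leq c\sum_p\|Y_p\|_2^2\leq cm\sum|y_{pq}|^2$.

Define $\Gamma$ by
\begin{equation}
(\Gamma Y)_{p,w,w'}=m^{-1/2}\,\Tr\big(YK_{w'}K_wM_p^*\big)\ ,
\end{equation}
where $p$, $w$, $w'$ label bases of $A'$, $W$, $W'$. By (\ref{hyp}) and
(\ref{kraus}),
$\|\Gamma Y\|^2\leq\sum_{w,w'}\|YK_{w'}K_w\|_2^2\leq\|Y\|_2^2$, so
$\Gamma$ is a contraction.

The matrix elements of the map $\Rr(x)=\sum_pM_pxM_p^*$ are those of
$\varphi_{AC}$, rearranged. Its singular values are therefore the numbers
$t_i$ of $\varphi_{AC}$. The map $x\mapsto KxK^*$ has trace $|\Tr\,K|^2$,
and hence
\[
a^2c^2m\,\|\Gamma\varphi\|^2=\sum_{p_1,\dots,p_6}
\big|\Tr\,M_{p_1}M_{p_2}^*M_{p_3}M_{p_4}^*M_{p_5}M_{p_6}^*\big|^2
=\Tr\,(\Rr\Rr^*)^3\ .
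\]
This is (\ref{norm}).

By the Schmidt decomposition and the triangle inequality, it suffices to
prove (\ref{up}) for a product of unit vectors
$\sum_ru_r\otimes|r\rangle\in\Hh_{AR}$ and
$\sum_sz_s\otimes|s\rangle\in\Hh_{CR'}$. In that case
\[
(\Gamma\xi)_{p,w,w',r,s}=m^{-1/2}\,(z_s^TK_{w'})\,(K_wM_p^*u_r)\ .
\]
As a matrix between $(w',s)$ and $(p,w,r)$, this is $m^{-1/2}$ times a
product of two matrices. Their squared Hilbert--Schmidt norms are
$\sum\|z_s^TK_{w'}\|^2\leq1$ and $\sum\|K_wM_p^*u_r\|^2\leq a$. This
bounds $\|\Gamma\xi\|_{A'WR,1}$. Moving $K_w$ into the first factor bounds
$\|\Gamma\xi\|_{A'R,1}$ in the same way.

For (\ref{down}), write $\xi=\sum_{r,s}Y_{rs}\otimes|r,s\rangle$ and
$\lambda=\|\xi\|_{CR',\infty}$. For any operators $Z_s$ on $\Hh_C$ we have
$\sum_r\|\sum_sY_{rs}Z_s\|_2^2\leq\lambda^2\sum_s\|Z_s\|_2^2$, by applying
the definition of $\lambda$ to each column. Given a unit vector
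$(y_{ws})$, put $L_s=\sum_wy_{ws}K_w$, so that $\sum_s\|L_s\|_2^2\leq m/a$.
Then
\begin{align*}
\sum_{p,w',r}\Big|\sum_{w,s}y_{ws}(\Gamma\xi)_{p,w,w',r,s}\Big|^2
&\leq\sum_{w',r}\Big\|\sum_sY_{rs}K_{w'}L_s\Big\|_2^2\\
&\leq\lambda^2\sum_{w',s}\|K_{w'}L_s\|_2^2\leq\lambda^2\,\frac ma\ .
\end{align*}
This bounds $\|\Gamma\xi\|_{WR',\infty}$. For $W'$ the argument is the
same, with $L_sK_w$ in place of $K_{w'}L_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tre}]
Every pure state of the six systems $A',W,W',B,D,E$ satisfies
\begin{align*}
S(WD)+S(A'WBD)&\leq S(A'WD)+S(WBD)\ ,\\
S(WBD)+S(B)&\leq S(WB)+S(BD)\ ,\\
S(WB)+S(DE)&\leq S(WW'B)+S(W'DE)\ .
\end{align*}
The first two are SSA and the third is weak monotonicity. Adding them, and
using the equality of complementary entropies, we get
\begin{align}\nonumber
&S(WD)+S(W'E)+S(B)+S(DE)\\
&\qquad\leq S(A'WD)+S(A'DE)+S(A'WB)+S(BD)\ .\label{six}
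\end{align}

Now let $\xi\in\Hh_{ABCDE}$. Since $\Gamma$ is a contraction,
$(\Gamma\xi)_X\leq\xi_X$ for $X\subset\{B,D,E\}$. Together with
Lemma~\ref{Lclone}, this gives
\begin{equation}\label{eight}
\begin{aligned}
\|\Gamma\xi\|^2_{A'WD,1}&\leq\tfrac am\|\xi\|^2_{AD,1}\ ,&
\|\Gamma\xi\|^2_{WD,\infty}&\leq\tfrac ma\|\xi\|^2_{CD,\infty}\ ,\\
\|\Gamma\xi\|^2_{A'DE,1}&\leq\tfrac am\|\xi\|^2_{BC,1}\ ,&
\|\Gamma\xi\|^2_{W'E,\infty}&\leq\tfrac ma\|\xi\|^2_{ABD,\infty}\ ,\\
\|\Gamma\xi\|^2_{A'WB,1}&\leq\tfrac am\|\xi\|^2_{AB,1}\ ,&
\|\Gamma\xi\|^2_{B,\infty}&\leq\|\xi\|^2_{B,\infty}\ ,\\
\|\Gamma\xi\|^2_{BD,1}&\leq\|\xi\|^2_{BD,1}\ ,&
\|\Gamma\xi\|^2_{DE,\infty}&\leq\|\xi\|^2_{ABC,\infty}\ .
\end{aligned}
\end{equation}
Take $\varphi=\xi=\psi$, with $a=\|\rho_A\|$, $c=\|\rho_C\|$ and
$m=\|\rho_{AC}\|$. Then $\|\Gamma\psi\|^2=e^{-\kappa}$ by (\ref{norm}).
Apply (\ref{six}) to $\Gamma\psi/\|\Gamma\psi\|$, and estimate each term
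by (\ref{sand}) and (\ref{eight}). Each of the eight terms costs $\kappa$.
The quantity $\ln(a/m)=S_\infty(AC)-S_\infty(A)$ occurs three times on the
right and twice on the left. The result is (\ref{re}).
\end{proof}

To prove Theorem~\ref{Tflat} we need lower bounds on $\tn{\rho_{AC}}_6$.
For a linear map $\Nn$ between matrix spaces, let $\|\Nn\|_q$ be its
Schatten norm with respect to the Hilbert--Schmidt inner products.
H\"older's inequality gives
\begin{equation}\label{hold}
|\Tr\,TT'|\leq\tn{T}_p\,\tn{T'}_{p/(p-1)}\ ,\qquad
\tn{({\rm id}\otimes\Nn)T}_r\leq\tn{T}_p\,\|\Nn\|_q\ ,
\end{equation}
where $1/r=1/p+1/q$. If $\Nn(x)=\sum_iK_ixK_i^*$, the Cauchy--Schwarz
inequality applied to $\sum_i\Tr\,(y^*K_i)(xK_i^*)$ shows that
$\|\Nn\|_\infty^2\leq\|\Nn(\id)\|\,\|\Nn^*(\id)\|$. Since
$\|\Nn\|_3^3\leq\|\Nn\|_2^2\|\Nn\|_\infty$, it follows that
\begin{equation}\label{three}
\|\Nn\|_3^6\leq\|\Nn\|_2^4\,\|\Nn(\id)\|\,\|\Nn^*(\id)\|\ ,\qquad
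\tn{T}_3^6\leq(\Tr\,T^2)^2\,\|\Tr_1T\|\,\|\Tr_2T\|\ .
\end{equation}
The second bound, valid for $T\geq0$, is the first one applied to the map
whose Choi matrix is $T$.

\begin{lem}\label{Lhold}
Let $U:\Hh_0\to\Hh_B\otimes\Hh_C$ be a contraction, let
$\omega\in\Hh_0\otimes\Hh_A\otimes\Hh_F$, and let $\tau=U\omega$. With
$U_B=\Tr_C\,UU^*$ and $U_C=\Tr_B\,UU^*$,
\begin{equation}
\tn{\tau_{AC}}_{6/5}^6\leq\big(\Tr\,U_B^2\big)^2\,\|U_C\|\,
\big(\Tr\,\omega_F^2\big)^3\ .
\end{equation}
\end{lem}

\begin{proof}
We have $\tau_{AC}=({\rm id}\otimes\Nn)\omega_{A0}$ with
$\Nn(x)=\Tr_B\,UxU^*$. Moreover,
$\tn{\omega_{A0}}_2^2=\Tr\,\omega_F^2$, $\|\Nn\|_2^2=\Tr\,U_B^2$,
$\Nn(\id)=U_C$ and $\Nn^*(\id)\leq\id$. Now use (\ref{hold}) with $p=2$,
$q=3$, and then (\ref{three}).
\end{proof}

\begin{proof}[Proof of (\ref{flat1})]
Let $\Hh_0$ be the range of $\rho_{BC}$, $U$ its inclusion into
$\Hh_{BC}$, $F=DE$, and $\omega=\tau=\psi$. By flatness,
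$UU^*=e^{S(BC)}\rho_{BC}$, and Lemma~\ref{Lhold} becomes
\[
\ln\tn{\rho_{AC}}_{6/5}^6\leq5S(BC)-2S(B)-S(C)-3S(ABC)\ .
\]
Also
$e^{-S(AC)}=\Tr\,\rho_{AC}^2\leq\tn{\rho_{AC}}_6\,\tn{\rho_{AC}}_{6/5}$.
Inserting these bounds into (\ref{kappa}), we obtain
\begin{equation}\label{kdelta}
\kappa\leq5S(AC)+5S(BC)-2S(A)-2S(B)-3S(C)-3S(ABC)=\Delta\ .
\end{equation}
Theorem~\ref{Tre} now gives (\ref{flat1}).
\end{proof}

\begin{proof}[Proof of (\ref{flat2})]
The idea is to find a map that preserves the correlation of $C$ with $A$
but transmits little else. We do this by repeatedly splitting the output
in two and keeping one part.

We may assume that $\rho_B$ and $\rho_C$ have full rank. Let
$P_X=e^{S(X)}\rho_X$ be the projection onto the range of $\rho_X$. By a
{\it transfer} we mean a contraction $L:\Hh_C\to\Hh_X\otimes\Hh_J$, where
$X$ is $B$ or $C$ and $J$ is an auxiliary system. We also regard $L$ as
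the vector $\sum_i|i\rangle_R\otimes L|i\rangle$, with $R$ a copy of $C$.
Being a contraction then means that $L_R\leq\id$. Define
\begin{equation}
r(L)=\big\|P_{AX}L\rho_{AC}^{1/2}\big\|_2^2\ ,\qquad
\mu(L)=e^{S(X|A)}\,\|L_{RX}\|\ .
\end{equation}
For $L=\id$ we have $r=1$ and $\ln\mu=S(C|A)+S(C)\leq2S(C)$. We claim that
for every transfer $L\neq0$ there is a transfer $\widetilde L$ with
\begin{equation}\label{step}
r(\widetilde L)\geq\tfrac14e^{-\Theta}\,r(L)\ ,\qquad
\mu(\widetilde L)^2\leq e^{I(B:C|A)}\mu(L)\ .
\end{equation}

Let $Y$ be the one of $B,C$ that is not $X$. Define
$V:\Hh_X\to\Hh_{BC}\otimes\Hh_{Y'}$, with $Y'$ a copy of $Y$, by
\[
Vx=e^{-S(Y|X)/2}\sum_yP_{BC}\big(x\otimes|y\rangle\big)\otimes
|y\rangle_{Y'}\ .
\]
This is the dilation of the Petz map \cite{Petz}. It is an isometry,
because $\Tr_YP_{BC}=e^{S(Y|X)}\id$. Since $P_{ABC}\leq P_{BC}$,
\[
V^*P_{ABC}V=e^{-S(Y|X)}\,\Tr_YP_{ABC}=e^{-I(A:Y|X)}P_{AX}\ .
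\]
The contraction $G=VL$ therefore satisfies
\begin{equation}\label{gsucc}
\big\|P_{ABC}G\rho_{AC}^{1/2}\big\|_2^2\geq e^{-\Theta}r(L)\ .
\end{equation}
Furthermore,
$G_{RBC}=e^{-S(Y|X)}P_{BC}(L_{RX}\otimes\id_Y)P_{BC}$ has norm at most
$\nu=e^{-S(Y|X)}\|L_{RX}\|$.

For $\lambda>0$, let $Q$ be the spectral projection of $G_{RB}$ for the
eigenvalues larger than $\lambda$. Split the vector $G$ into
$G'=(\id-Q)G$ and $G''=QG$. Both $G'_{RB}$ and $G''_{RB}$ are bounded by
$G_{RB}$, so both vectors are contractions. We regard $G'$ as a transfer
with output $B$, and $G''$ as one with output $C$. Clearly
$\|G'_{RB}\|\leq\lambda$. Since $Q\leq G_{RB}/\lambda$,
\[
G''_{RC}=\Tr_B\,QG_{RBC}Q\leq\nu\,(\Tr_BQ)\otimes\id_C\leq\nu/\lambda\ .
\]
Choose $\lambda$ so that the resulting bounds on $\mu(G')$ and $\mu(G'')$
are equal. The square of their common value is
\[
\nu\,e^{S(B|A)+S(C|A)}=\mu(L)\,e^{S(Y|A)-S(Y|X)}
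\leq\mu(L)\,e^{I(B:C|A)}\ ,
\]
where we used $S(Y|X)\geq S(Y|AX)$. By the triangle inequality, one of
$G'$, $G''$ satisfies (\ref{gsucc}) with an extra factor $1/4$. Since
$P_{ABC}\leq P_{AB}$ and $P_{ABC}\leq P_{AC}$, that one satisfies
(\ref{step}).

After $k$ steps, starting from $\id$, we have a transfer $L$ with
\begin{equation}\label{ksteps}
-\ln r(L)\leq k(\Theta+\ln4)\ ,\qquad
\ln\mu(L)\leq I(B:C|A)+2^{1-k}S(C)\ .
\end{equation}
Let $\Nn(x)=\Tr_J\,LxL^*$. By (\ref{hold}),
\[
r(L)=\Tr\,P_{AX}({\rm id}\otimes\Nn)\rho_{AC}
\leq\tn{P_{AX}}_3\,\tn{\rho_{AC}}_6\,\|\Nn\|_2\ .
\]
Here $\|\Nn\|_2^2=\Tr\,L_{RX}^2\leq\mu(L)\,e^{S(C)-S(X|A)}$, and
$\ln\tn{P_{AX}}_3^6\leq4S(AX)-S(A)-S(X)$ by (\ref{three}). Inserting these
into (\ref{kappa}) gives
\[
\kappa\leq-6\ln r(L)+3\ln\mu(L)+S(A|X)-S(A|C)\ .
\]
The last difference is zero if $X=C$, and at most $I(A:C|B)$ if $X=B$.
Hence, by (\ref{ksteps}),
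\[
\kappa\leq(6k+3)\Theta+6\cdot2^{-k}S(C)+6k\ln4\ .
\]
With Theorem~\ref{Tre}, this is (\ref{flat2}) up to the additive constant
$48k\ln4$. To remove the constant, apply the result to the flat state
$\rho^{\otimes n}$, divide by $n$, and let $n\to\infty$.
\end{proof}

\section{Corollaries and Applications}

\subsection{The Entropy Cone of Four Systems}\label{cone}

Let $\Sigma_4$ be the cone of set functions on $\{A,B,C,D\}$ that satisfy
all instances of SSA and weak monotonicity. Let ${\cal Q}_4$ be the closed
cone generated by the entropy vectors of all states, and ${\cal F}_4$ the
one generated by flat states. Then
${\cal F}_4\subset{\cal Q}_4\subset\Sigma_4$.

We define two set functions $s$ and $s'$. It is convenient to include a
fifth system $E$ and to give complementary sets the same value, so that
only single systems and pairs need to be listed.
\begin{center}
\begin{tabular}{c|ccc|ccccc}
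&$A,B$&$C,D$&$E$&$AB$&$AC,AD,BC,BD$&$CD$&$AE,BE$&$CE,DE$\\ \hline
$s$&3&2&2&4&3&4&3&4\\
$s'$&3&3&2&4&4&6&5&5
\end{tabular}
\end{center}
Both lie in $\Sigma_4$, as is checked in Appendix~\ref{vecapp}. Both have
$\Ing=-2$ and $\Theta=0$, and $s$ also has $\Delta=0$. Vectors of this
type go back to \cite{LW}. The theorem there shows that they are not
entropy vectors, but leaves open whether they are limits of such.

\begin{cor}[SSA is incomplete for flat states]\label{Ccone}
Neither $s$ nor $s'$ lies in ${\cal F}_4$. In particular,
${\cal F}_4\neq\Sigma_4$.
\end{cor}

\begin{proof}
Inequality (\ref{flat2}) is linear, so it holds on ${\cal F}_4$. For $k=7$
its left side is at most $-2+144/128<0$ on both vectors.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The vector $s$ violates (\ref{flat1}). It also violates
(\ref{main}), for all $\alpha$ and $\beta$, if we assign the value $s(X)$
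to every R\'enyi entropy of $X$. This proves the first remark after
Theorem~\ref{Tmain}.

\item At least one of the following is therefore true: the von Neumann
entropy of four systems obeys a new unconstrained inequality, or the
quantum analogue ${\cal F}_4={\cal Q}_4$ of the Chan--Yeung theorem is
false.
\end{enumerate}

\subsection{Commuting Marginals and the Zhang--Yeung Inequality}
\label{comm}

When the marginals commute, neither flatness nor the logarithm is needed.

\begin{cor}[A quantum Zhang--Yeung inequality]\label{Ccomm}
Suppose that the operators $\rho_X\otimes\id$, for
$X\subset\{A,B,C,D\}$, commute with each other. Then
\begin{equation}\label{zy}
\Ing+16\,\Theta\geq0\ .
\end{equation}
\end{cor}

Both $s$ and $s'$ violate (\ref{zy}), so it is not a consequence of SSA.

For the proof, and for Appendix~\ref{genapp}, we fix $\delta>0$ and take
$n$ copies of the state. From now on $P_X$ denotes the spectral projection
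of $\rho_X^{\otimes n}$ for the eigenvalues between $e^{-n(S(X)+\delta)}$
and $e^{-n(S(X)-\delta)}$. We write $f\lesssim g$ if
$f\leq e^{Kn\delta}g$ for all large $n$, with a numerical constant $K$.
Then
\begin{equation}\label{typ}
P_X\lesssim e^{nS(X)}\rho_X^{\otimes n}\ ,\qquad
\|P_X\rho_X^{\otimes n}\|\lesssim e^{-nS(X)}\ ,\qquad
\Tr\,P_X\lesssim e^{nS(X)}\ ,
\end{equation}
and $\|(\id-P_X)\psi^{\otimes n}\|\to0$ by the law of large numbers.

\begin{proof}[Proof of Corollary~\ref{Ccomm}]
Let $\Pi$ be the product of the commuting projections $P_X$, for
$X\subset\{A,B,C,D\}$, and let
$\sigma=\Pi\rho^{\otimes n}/\Tr\,\Pi\rho^{\otimes n}$. For large $n$ we
have $\sigma\leq2P_X\rho^{\otimes n}$, and hence
$\sigma_X\leq2P_X\rho_X^{\otimes n}$. (This is the simultaneous smoothing
of \cite{DF}.) Every R\'enyi entropy of $\sigma_X$ is therefore within
$n\delta+\ln2$ of $nS(X)$.

The projections $Q_{AB}=P_AP_BP_{AB}$ and $Q_{BC}=P_BP_CP_{BC}$ commute,
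and the range of their product contains that of $\sigma_{ABC}$. Thus
$T=\Tr_B\,Q_{AB}Q_{BC}\geq\sigma_{AC}/\|\sigma_{ABC}\|$, and
\[
\Tr\,\sigma_{AC}T\gtrsim e^{n(S(ABC)-S(AC))}\ .
\]
On the other hand, $T=({\rm id}\otimes\Nn)Q_{AB}$ with
$\Nn(x)=\Tr_B\,xQ_{BC}$ and $\|\Nn\|_2^2=\Tr\,Q_{BC}$. By (\ref{typ}),
$\|\Tr_BQ_{AB}\|\lesssim e^{nS(B|A)}$ and
$\|\Tr_AQ_{AB}\|\lesssim e^{nS(A|B)}$. So (\ref{hold}) and (\ref{three})
give
\[
\tn{T}_{6/5}^6\leq\tn{Q_{AB}}_3^6\,(\Tr\,Q_{BC})^3
\lesssim e^{n(4S(AB)-S(A)-S(B)+3S(BC))}\ .
\]
Since $\Tr\,\sigma_{AC}T\leq\tn{\sigma_{AC}}_6\,\tn{T}_{6/5}$, the
quantity (\ref{kappa}) for $\sigma$ satisfies
\begin{align*}
\kappa/n&\leq4S(AB)+5S(AC)+3S(BC)-6S(ABC)\\
&\qquad-3S(A)-S(B)-2S(C)+O(\delta)\\
&=3I(B:C|A)+I(A:C|B)+2I(A:B|C)+O(\delta)\ .
\end{align*}
Apply Theorem~\ref{Tre} to $\sigma$, and let $n\to\infty$ and then
$\delta\to0$. This yields
\[
\Ing+24\,I(B:C|A)+8\,I(A:C|B)+16\,I(A:B|C)\geq0\ .
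\]
Averaging with the same inequality for $A$ and $B$ exchanged gives
(\ref{zy}).
\end{proof}

\subsection{Large Systems}

For an arbitrary state, let $v$ be the smallest number such that
\begin{equation}
|S_\gamma(X)-S(X)|\leq v\,|\gamma-1|
\qquad\mbox{for all $X$ and $0\leq\gamma\leq2$.}
\end{equation}
It measures the fluctuations of the operators $\ln\rho_X$. It is finite,
it is subadditive under tensor products, and it vanishes for flat states.

\begin{cor}[A bound for all states]\label{Clarge}
Every state of four systems satisfies
\begin{equation}\label{large}
-\Ing\leq12\,\Delta+16\sqrt{v\Delta}\ .
\end{equation}
\end{cor}

\begin{proof}
Theorem~\ref{Tmain}, with $\alpha=1-\theta$ and $\beta=1+\theta$, gives
$-\Ing\leq8\theta v+(4+8/\theta)\Delta$ for $0<\theta\leq1$. Take
$\theta=\sqrt{\Delta/v}$ if $0<\Delta\leq v$, take $\theta=1$ if
$\Delta>v$, and let $\theta\to0$ if $\Delta=0$.
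\end{proof}

Suppose that states $\rho^{(N)}$ satisfy $S(X)/N\to s(X)$ as $N\to\infty$,
with $s$ as in Section~\ref{cone}. Then $\Delta=o(N)$ and $\Ing\sim-2N$.
By (\ref{large}), $v/N\to\infty$, so the fluctuations cannot be extensive.
More precisely, (\ref{main}) shows that
\[
\liminf_{N\to\infty}\ \frac1N\max_X\big(S_\alpha(X)-S_\beta(X)\big)
\geq\frac14
\]
for {\it every} $\alpha<1<\beta$. The vector $s$ can thus be approached
only by states whose R\'enyi entropies per particle develop a jump at
order $1$. Whether such states exist is the question we leave open.

\appendix

\section{Extension to Arbitrary Spectra}\label{genapp}

In this appendix we prove Theorem~\ref{Tmain}. We use the notation of
Section~\ref{comm} and write $\Psi=\psi^{\otimes n}$. No commutativity is
assumed. The point is that the cloning map can be built from a typical
part of $\rho_{AC}^{\otimes n}$ alone, and that each of the eight bounds
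in (\ref{eight}) can then be applied to a different truncation of $\Psi$.

Let $\varphi=P_AP_CP_{AC}\Psi$. Its marginal on $AC$ is
\begin{equation}\label{phiac}
\varphi_{AC}=P_AP_C\big(P_{AC}\rho_{AC}^{\otimes n}\big)P_CP_A
\leq P_AP_C\,\rho_{AC}^{\otimes n}\,P_CP_A\ .
\end{equation}
Hence Lemma~\ref{Lclone} applies with $a=e^{-n(S(A)-\delta)}$,
$c=e^{-n(S(C)-\delta)}$ and $m=e^{-n(S(AC)-\delta)}$.

To estimate $\tn{\varphi_{AC}}_6$, we use Lemma~\ref{Lhold} with $\Hh_0$
the range of $P_{BC}$, with $U$ the restriction of $P_BP_C$ to $\Hh_0$,
and with $F=DE$ and $\omega=P_{BC}P_{DE}\Psi$. By (\ref{typ}),
$UU^*\lesssim e^{nS(BC)}P_BP_C\rho_{BC}^{\otimes n}P_CP_B$, and
$\omega_F\leq P_{DE}\rho_{DE}^{\otimes n}$. Therefore
\[
\Tr\,U_B^2\lesssim e^{n(2S(BC)-S(B))}\ ,\quad
\|U_C\|\lesssim e^{n(S(BC)-S(C))}\ ,\quad
\Tr\,\omega_F^2\lesssim e^{-nS(ABC)}\ .
\]
The vector $\tau=U\omega$ is obtained from $\Psi$ by four typical
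projections, so $\|P_{AC}P_AP_C\tau\|\to1$. It follows that
\[
\Tr\,\varphi_{AC}\tau_{AC}\gtrsim e^{-nS(AC)}\|P_{AC}P_AP_C\tau\|^2
\gtrsim e^{-nS(AC)}\ .
\]
The left side is at most $\tn{\varphi_{AC}}_6\,\tn{\tau_{AC}}_{6/5}$. The
computation that led to (\ref{kdelta}), together with (\ref{norm}), now
gives $\|\Gamma\varphi\|^2\gtrsim e^{-n\Delta}$.

Put $\widetilde\Gamma=\Gamma P_AP_C$ and $\Omega=\widetilde\Gamma\Psi$.
The map $\widetilde\Gamma$ is a contraction. It satisfies (\ref{eight}),
because a projection acting on a single system increases none of the norms
there. By (\ref{phiac}), $\|\Omega\|\geq\|\Gamma\varphi\|$. We can thus
choose $u=\Delta+K\delta$, with $K$ a numerical constant, such that
\begin{equation}\label{omega}
\|\Omega\|^2\geq e^{-n(u-\delta)}\qquad\mbox{for large $n$.}
\end{equation}

We now truncate $\Psi$. For $X\in\{AD,BC,AB,BD\}$, let $\xi^X$ be obtained
from $\Psi$ by removing the eigenvalues of $\rho_X^{\otimes n}$ that are
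smaller than $\lambda=\exp[-nS_\alpha(X)-nu/(1-\alpha)]$. The removed
weight is at most $\lambda^{1-\alpha}e^{n(1-\alpha)S_\alpha(X)}=e^{-nu}$.
At most $\lambda^{-\alpha}e^{n(1-\alpha)S_\alpha(X)}$ eigenvalues remain,
and so
\begin{equation}\label{tr1}
2\ln\|\xi^X\|_{X,1}\leq n\Big(S_\alpha(X)+\frac{\alpha u}{1-\alpha}\Big)\ .
\end{equation}
For $X\in\{CD,ABD,B,ABC\}$ we instead remove the eigenvalues larger than
$\lambda=\exp[-nS_\beta(X)+nu/(\beta-1)]$. (There are none if
$\beta=\infty$.) The removed weight is at most
$\lambda^{1-\beta}e^{-n(\beta-1)S_\beta(X)}=e^{-nu}$, and
\begin{equation}\label{tr2}
-2\ln\|\xi^X\|_{X,\infty}\geq n\Big(S_\beta(X)-\frac u{\beta-1}\Big)\ .
\end{equation}

In all eight cases, (\ref{omega}) implies that
\[
\|\widetilde\Gamma\xi^X-\Omega\|\leq e^{-nu/2}
\leq e^{-n\delta/2}\|\Omega\|\ ,
\]
and hence that $\|\widetilde\Gamma\xi^X\|^2\geq e^{-nu}$ for large $n$.
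All dimensions are at most exponential in $n$. By Fannes' inequality
\cite{Fannes}, the entropies of the normalized vectors $\Omega$ and
$\widetilde\Gamma\xi^X$ therefore differ by $o(n)$.

Apply (\ref{six}) to $\Omega/\|\Omega\|$. In each term replace $\Omega$ by
the corresponding $\widetilde\Gamma\xi^X$, and use (\ref{sand}),
(\ref{eight}), and (\ref{tr1}) or (\ref{tr2}). Since
$\ln(a/m)=n(S(AC)-S(A))$, dividing by $n$ and letting $n\to\infty$ gives
\begin{align*}
&S_\beta(CD)+S_\beta(ABD)+S_\beta(B)+S_\beta(ABC)\\
&\qquad\leq S_\alpha(AD)+S_\alpha(BC)+S_\alpha(AB)+S_\alpha(BD)
+S(AC)-S(A)\\
&\qquad\qquad+\Big(8+\frac{4\alpha}{1-\alpha}+\frac4{\beta-1}\Big)u\ .
\end{align*}
The coefficient of $u$ equals that of $\Delta$ in (\ref{main}). Letting
$\delta\to0$ completes the proof of Theorem~\ref{Tmain}.

\section{The Vectors $s$ and $s'$}\label{vecapp}

A set function on $\{A,B,C,D,E\}$ that is submodular, vanishes on the
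empty set, and agrees on complementary sets, restricts to an element of
$\Sigma_4$. For submodularity it suffices that $I(X:Y|Z)\geq0$ for single
systems $X,Y$ and subsets $Z$ of the other three. By the symmetry under
complements, $Z$ may be replaced by its complement among these three, so
we may take $Z$ to be empty or a single system. Both vectors are symmetric
under $A\leftrightarrow B$ and under $C\leftrightarrow D$. The following
values of $I(X:Y|Z)$ therefore cover all cases.
\begin{center}
\begin{tabular}{c|c|c|c}
$X:Y$&$Z$&$s$&$s'$\\ \hline
$A:B$&$\emptyset,\ C,\ E$&$2,\ 0,\ 0$&$2,\ 0,\ 2$\\
$A:C$&$\emptyset,\ B,\ D,\ E$&$2,\ 0,\ 2,\ 2$&$2,\ 0,\ 2,\ 4$\\
$C:D$&$\emptyset,\ A,\ E$&$0,\ 0,\ 2$&$0,\ 0,\ 4$\\
$A:E$&$\emptyset,\ B,\ C$&$2,\ 0,\ 2$&$0,\ 0,\ 2$\\
$C:E$&$\emptyset,\ A,\ D$&$0,\ 0,\ 2$&$0,\ 2,\ 4$
\end{tabular}
\end{center}
All entries are nonnegative. The table also shows that $\Theta=0$ and
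$\Ing=-2$ for both vectors.

\end{document}
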